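\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Five families without maximal unipotent monodromy]{One equation for five families of Calabi--Yau 3-folds without maximal unipotent monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J32, 14J28, 14D07}
\keywords{Calabi--Yau 3-folds, K3 surfaces, cyclic covers, monodromy}

\begin{abstract}
We give a short proof of Garbagnati's theorem on five families of Calabi--Yau 3-folds without maximal unipotent monodromy. The K3 surfaces in her construction can all be written as $y^2=A(t)x^4+B(t)$. In this model the curve $w^4=A(t)B(t)$ controls the variation of Hodge structures, and the Hodge numbers follow from a count of its branch points. The proof uses no lattice theory, no classification of singular fibers or of automorphisms of K3 surfaces, and no orbifold cohomology.
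\end{abstract}

\maketitle

\section{Introduction}

By a Calabi--Yau 3-fold we mean a smooth complex projective 3-fold with trivial canonical bundle and $h^{1,0}=h^{2,0}=0$. Mirror symmetry is usually formulated near a boundary point of the moduli space with maximal unipotent monodromy. Near such a point, some monodromy operator $T$ on $H^3$ is unipotent with $(T-1)^3\neq0$. Rohde \cite{R} showed that these points need not exist. Garbagnati \cite{G} described five families without them, computed their Hodge numbers, and reduced their variations of Hodge structures to those of curves.

Her 3-folds resolve quotients of $E\times S$ by an automorphism of order 4, where $E$ is an elliptic curve and $S$ is a K3 surface. The surfaces come from three different constructions. The fixed loci and the eigenspaces in $H^2(S)$ are found case by case, using Kodaira fibers, N\'eron--Severi lattices, moduli of K3 surfaces and Nikulin's classification of involutions. Later Cattaneo and Garbagnati \cite{CG} gave general formulas for the Hodge numbers of such quotients, and Burek \cite{Bu} shortened their proof by means of orbifold cohomology. These formulas take as input the ranks of the eigenspaces and the numbers of fixed points and of fixed curves of three types, which are supplied by the classification of Artebani and Sarti \cite{AS}.

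Here we start from the curve. We put all five families of surfaces in one form, and compare them with a product of curves only over the open set where the fibers are smooth. The Lefschetz formula then gives the number of curves fixed by the square of the automorphism, and the equation shows which of them the automorphism moves. This is all that the Hodge numbers require. Neither the isolated fixed points nor the invariant classes in $H^2(S)$ have to be counted.

Several ingredients are borrowed, and we include their short proofs. The resolution by two Borcea--Voisin steps \cite{Bo,V1} is the one in \cite{CH,G}. Passing from curves to surfaces and 3-folds is a half twist \cite{vG}, as in \cite{GvG,G,Mo}. The curves are among those of Deligne and Mostow \cite{DM}, and the obstruction to maximal unipotent monodromy is Rohde's. Our surfaces are double covers of the surfaces $y^2=x(Ax^2+B)$ which Kond\=o \cite{K} attaches to eight points of $\PP^1$.

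Section \ref{sec:curves} treats the curves and Section \ref{sec:K3} the surfaces. Section \ref{sec:models} serves only to identify them with those of \cite{G}. The 3-folds are constructed in Section \ref{sec:CY}, and their Picard--Fuchs equations and monodromy are found in Section \ref{sec:PF}. The integral transcendental lattices of the auxiliary surfaces, also listed in \cite{G}, are not needed and we do not recompute them.

The families, with their names in \cite{G}, are given by the following data:
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|c|}\hline
\mbox{Family}&A&B&m&\delta&(h^{1,1},h^{2,1})\\ \hline
Y_{SI}&t(t-1)^2&t^2&0&0&(90,0)\\
Y_{f_2}&t(t-1)^2&(t-\lambda_1)^2&1&0&(73,1)\\
Y_{f_3}&t(t-1)^2&(t-\lambda_1)^2(t-\lambda_2)^2&2&0&(56,2)\\
W_{b^2}&t^2(t-1)^2&(t-\lambda_1)^2&1&1&(61,1)\\
M&t(t-1)^2&(t-\lambda_1)^2(t-\lambda_2)(t-\lambda_3)&3&0&(39,3)\\ \hline
\end{array}
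$$
The parameter $\lambda$ runs over the space $\Lambda$ of $m$-tuples of distinct points of $\C\setminus\{0,1\}$, and $\delta$ records whether $A$ is a square. We regard $A$ and $B$ as binary quartic forms, so they may have roots at $\infty$. Let $C=C_\lambda$, $S=S_\lambda$ and $E$ be the minimal smooth projective models of
$$
\begin{array}{lll}
C:&w^4=A(t)B(t),&\quad\gamma(t,w)=(t,iw),\\
S:&y^2=A(t)x^4+B(t),&\quad\alpha(t,x,y)=(t,ix,y),\\
E:&v^2=u^3+u,&\quad\alpha_E(u,v)=(-u,iv),
\end{array}
$$
each with the indicated automorphism of order 4. A superscript $-$ denotes the part of cohomology on which the square of the automorphism acts as $-1$. Coefficients are rational unless indicated, and $e$ is the topological Euler characteristic. Let $V\subset H^1(C,\C)$ be the $(-i)$-eigenspace of $\gamma^*$, so that $H^1(C,\C)^-=V\oplus\overline V$, and put $\omega=dt/w$.

\begin{theorem}[Garbagnati]\label{main}
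In each of the five cases, $S_\lambda$ is a K3 surface with an isotrivial genus one fibration. The quotients $(E\times S_\lambda)/\langle\alpha_E^3\times\alpha\rangle$ have crepant resolutions $Y_\lambda$, which form a smooth family of Calabi--Yau 3-folds over $\Lambda$ with the following properties.
\begin{enumerate}
\item $h^{2,1}=m$ and $h^{1,1}=90-17m-12\delta$.
\item There is an isomorphism of rational local systems $\Phi:H^1(C_\lambda)^-\to H^3(Y_\lambda)$ with $\Phi(V^{1,0})=H^{3,0}$ and $\Phi(V^{0,1})=H^{2,1}$.
\item The family is a universal deformation of each of its fibers. The varieties $C_\lambda$, $S_\lambda$, $Y_\lambda$ have the same period map, a local isomorphism to the ball $\mathbb B^m$.
\item For $m=1$, the Picard--Fuchs operator of the 3-form $\Phi(\omega)$ is
$$P_a=\lambda(1-\lambda)\frac{\partial^2}{\partial\lambda^2}+\Bigl(a+\frac12-\Bigl(a+\frac32\Bigr)\lambda\Bigr)\frac{\partial}{\partial\lambda}-\frac a2,$$
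where $a=1/4$ for $Y_{f_2}$ and $a=1/2$ for $W_{b^2}$.
\item No family of Calabi--Yau 3-folds deformation equivalent to $Y_\lambda$ has a boundary point with maximal unipotent monodromy.
\end{enumerate}
\end{theorem}

\section{The curves $C_\lambda$}\label{sec:curves}

The octic form $AB$ vanishes exactly on $\Sigma=\{0,1,\infty,\lambda_1,\dots,\lambda_m\}$. Its multiplicities are at most 3, so $\omega$ is holomorphic and lies in $V^{1,0}$. Let $U=\PP^1\setminus\Sigma$, and let $C_U$ and $S_U$ be the parts of $C$ and $S$ over $U$. We write $\partial_j$ for $\partial/\partial\lambda_j$. For $W_{b^2}$ the curve $C$ has two components, which affects none of the arguments.

\begin{prop}\label{curve}
We have $H^1_c(C_U)^-=H^1(C)^-$. The classes of $\omega,\partial_1\omega,\dots,\partial_m\omega$ form a basis of $V$.
\end{prop}

\begin{proof}
A point of $\Sigma$ has one or two preimages in $C$. So $\gamma^2$ fixes all the points of $C\setminus C_U$ and preserves the components of $C$. Hence $H^k_c(C_U)^-=H^k(C)^-$ for all $k$, and this space is zero for $k\neq1$. Therefore
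$$2\dim V=e(C_U/\gamma^2)-e(C_U)=-2e(U)=2(m+1).$$

The form $\partial_j\omega$ is a nonzero constant multiple of $\omega/(t-\lambda_j)$. A linear relation among the classes thus reads
$$\Bigl(c_0+\sum_j\frac{c_j}{t-\lambda_j}\Bigr)\frac{dt}{w}=dh$$
with $h$ meromorphic on $C$. Projecting to the $(-i)$-eigenspace, we may take $h=p(t)/w$ with $p$ rational. The function $h$ is regular except over the $\lambda_j$, where its poles are no worse than those of $1/w$. So $p$ is a polynomial which vanishes at $0$ and $1$ and is $O(|w|)=O(|t|^{7/4})$ at infinity. It follows that $p=0$, and the relation is trivial.
\end{proof}

\section{The K3 surfaces $S_\lambda$ and their automorphism of order 4}\label{sec:K3}

\subsection{The double cover}\label{sub:cover}
The equation $y^2=Ax^4+B$ defines a double cover $\overline S$ of $\PP^1_t\times\PP^1_x$ branched in bidegree $(4,4)$. In the chart $x'=1/x$, $y'=y/x^2$ it reads
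$$y'^2=A+Bx'^4,\qquad \alpha(t,x',y')=(t,-ix',-y').$$
Every common root of $A$ and $B$ is simple for $A$ and double for $B$. By the Jacobian criterion, the singular points of $\overline S$ are then the points $x=0$ over the double roots of $B$ and the points $x'=0$ over the double roots of $A$. Each is fixed by $\alpha$.

At a double root of $B$, choose a local coordinate $\tau$ on $\PP^1_t$ with $B=\tau^2$. After multiplying $x$ by a unit depending on $\tau$, we have $A=1$ or $A=\tau$. The equation becomes, respectively,
$$(y-\tau)(y+\tau)=x^4\qquad\mbox{or}\qquad(2\tau+x^4-2y)(2\tau+x^4+2y)=x^8.$$
Both have the form $pq=x^k$ with $\alpha(p,q,x)=(p,q,ix)$. At a double root of $A$ we have $B\neq0$, and in the same way we get $pq=x'^4$ with $\alpha^2(p,q,x')=(p,q,-x')$.

These are rational double points, so the minimal resolution $S$ of $\overline S$ is a K3 surface. The automorphism $\alpha$ lifts to $S$ and multiplies the holomorphic 2-form $dt\wedge dx/y$ by $i$.

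The exceptional locus over $pq=x^k$ is a chain of $k-1$ smooth rational curves, and $p/x^j$ is a coordinate on the $j$-th one. So $\alpha$ preserves every exceptional curve over $x=0$. In a chain over $x'=0$, the involution $\alpha^2$ preserves all three curves and fixes only the middle one pointwise. We conclude:
\begin{equation}\label{exc}
\begin{gathered}
\mbox{$\alpha^2$ preserves every exceptional curve,}\\
\mbox{and $\alpha$ preserves each one that $\alpha^2$ fixes pointwise.}
\end{gathered}
\end{equation}

\subsection{The isotrivial fibration}
The projection $S_U\to U$ is a smooth proper family of genus one curves, all isomorphic to $y^2=x^4+1$. The $i$-eigenspace of $\alpha_E^*$ on $H^1(E,\C)$ is $H^{1,0}(E)$. We fix a generator $\eta$ of it which lies in $H^1(E,\Q(i))$.

\begin{prop}\label{H2}
There is a natural isomorphism of rational Hodge structures
$$H^2(S)^-\simeq\bigl(H^1(E)\otimes H^1(C)^-\bigr)^{\alpha_E\times\gamma}.$$
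It identifies the eigenspaces of $\alpha^*$ for $i$ and $-i$ with $\eta\otimes V$ and $\overline\eta\otimes\overline V$.
\end{prop}

\begin{proof}
Over a point of $\Sigma$, the reduced fiber of $\overline S$ is $y=\pm\sqrt A\,x^2$ or $y'=\pm\sqrt B\,x'^2$. It is either one copy of $\PP^1$ or two copies meeting in one point, and $\alpha^2$ preserves each copy. The resolution replaces points by chains of rational curves. So $S\setminus S_U$ has no $H^1$, and by \eqref{exc} the involution $\alpha^2$ acts trivially on its cohomology. Thus $H^2(S)^-=H^2_c(S_U)^-$.

Let $J=(E\times C_U)/\langle\alpha_E\times\gamma\rangle$, a smooth family of elliptic curves over $U$. Choose $w$ with $w^4=AB$ and put
$$u=\frac{Ax^2}{w^2},\qquad v=\frac{Axy}{w^3}.$$
Then $v^2=u^3+u$, and replacing $w$ by $iw$ replaces $(u,v)$ by $(-u,iv)$. Hence we obtain a map $S_U\to J$ over $U$, which carries $\alpha$ to $\alpha_E\times1$. It is regular also at $x'=0$, since $(u:v:1)=(Awx':Ay':w^3x'^3)$.

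On each fiber this is a nonconstant map of genus one curves, so it is an isomorphism on rational cohomology. The Leray spectral sequence and the K\"unneth formula give
$$H^2_c(S_U)^-\simeq H^2_c(J)^-=\bigl(H^1(E)\otimes H^1_c(C_U)^-\bigr)^{\alpha_E\times\gamma}.$$
Now apply Proposition \ref{curve}. All the maps used are morphisms of mixed Hodge structures.
\end{proof}

\subsection{The fixed curves of $\alpha^2$}

\begin{prop}\label{fixed}
The fixed locus of $\alpha^2$ on $S$ is a disjoint union of $N=10-2m$ smooth rational curves. Exactly $N-2\delta$ of them are preserved by $\alpha$.
\end{prop}

\begin{proof}
Since $\alpha^2$ changes the sign of the 2-form, its fixed locus is a disjoint union of smooth curves. The exceptional ones are rational, and are preserved by $\alpha$ by \eqref{exc}. The others come from the components of
$$\{x=0,\ y^2=B(t)\}\qquad\mbox{and}\qquad\{x'=0,\ y'^2=A(t)\}.$$
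They are rational because both quartics have a double root. The automorphism $\alpha$ is the identity on the first curve and is $y'\mapsto-y'$ on the second. So it exchanges two components if $A$ is a square, and none otherwise.

By Propositions \ref{curve} and \ref{H2}, $\dim H^2(S)^-=2(m+1)$. The Lefschetz formula for $\alpha^2$ gives $2N=24-2\dim H^2(S)^-=20-4m$.
\end{proof}

\section{Weierstrass models and $4:1$ covers of $\PP^2$}\label{sec:models}

We check that the pairs $(S,\alpha)$ are those of \cite{G}. Birational changes of coordinates suffice, because a birational map of K3 surfaces is an isomorphism.

\subsection{The first four families}
Here $B=\beta^2$ is a square. The substitution $x_1=2\beta(y+\beta)/x^2$, $y_1=2\beta x_1/x$ is birational and gives
$$y_1^2=x_1^3-4ABx_1,\qquad \alpha(x_1,y_1)=(-x_1,iy_1).$$
A rescaling removes the factor $-4$. The product $AB$ is $t^3(t-1)^2$, or $tf_g(t)^2$ with $\deg f_g=g\in\{2,3\}$, or $b^2$ with $b=t(t-1)(t-\lambda_1)$. Up to the choice of the coordinate $t$, these are the equations of $X_{SI}$, $S_{f_g}$ and $Q_{b^2}$ in \cite{G}.

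For $Y_{SI}$, the curve $C$ has genus one and $\gamma$ has a fixed point, so $C\simeq E$. For $Y_{f_g}$, the substitution $(t,w)=(r^2,z)$ identifies $C$ with the curve $z^2=rf_g(r^2)$ of \cite{G}. In these three cases the genus is $m+1$, so $H^1(C)^-=H^1(C)$. For $W_{b^2}$, the components $w^2=\pm b(t)$ are exchanged by $\gamma$, and $V$ restricts isomorphically to the complex $H^1$ of the elliptic curve $w^2=b(t)$.

\subsection{The family $M$}
The surfaces in \cite{G} are the $4:1$ covers of $\PP^2$ branched along three-nodal quartics. In affine coordinates they are
$$s^4=Qz^2+t\ell z+t^2,\qquad Q=1+c_1t+t^2,\quad \ell=c_2+c_3t,$$
with the automorphism $s\mapsto is$. Putting $s=tx$ and $2Qz+t\ell=ty$, we get
$$y^2=4t^2Q\,x^4+(\ell^2-4Q).$$
For general $c_j$, each of these two quartic forms has one double root (at $0$ and $\infty$ respectively) and two simple roots, and the six roots are distinct. Up to the choice of $t$, this is the last row of the table.

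Conversely, given that row, move the double roots to $0$ and $\infty$ and rescale so that $A=4t^2Q$. Choose $\ell$ with $\ell^2=B$ at the two roots of $Q$. Then $\ell^2-B$ is a constant multiple of $Q$, nonzero since $B$ is not a square. Rescaling $B$ and $\ell$ makes it $4Q$.

\section{The families of Calabi--Yau 3-folds}\label{sec:CY}

\subsection{The desingularization and its Hodge numbers}
We apply the following standard construction twice.

\begin{lemma}\label{inv}
Let $X$ be a smooth projective 3-fold with a nowhere vanishing 3-form preserved by an involution $\iota$. Suppose that the fixed locus consists of $r$ disjoint smooth rational curves, and let $\widetilde X$ be the blow up along them. Then $X'=\widetilde X/\iota$ is smooth and projective, the 3-form induces a nowhere vanishing 3-form on $X'$, and
$$H^k(X')=H^k(X)^\iota\ \ (k=1,3),\qquad H^{2,0}(X')=H^{2,0}(X)^\iota,\qquad e(X')=\tfrac12e(X)+3r.$$
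\end{lemma}

\begin{proof}
Near a fixed point, $\iota(z_1,z_2,z_3)=(z_1,-z_2,-z_3)$ in suitable coordinates. Up to exchanging $z_2$ and $z_3$, the functions $z_1,z_2^2,z_3/z_2$ are coordinates on $X'$. Their Jacobian is 2, which proves the first assertions. The blow up adds only classes of types $(1,1)$ and $(2,2)$ to the cohomology \cite[Theorem 7.31]{V2}, and $H^*(X')=H^*(\widetilde X)^\iota$. Finally, $e(X')=\frac12(e(X)-2r)+4r$.
\end{proof}

\begin{prop}\label{CY}
Let $\sigma=\alpha_E^3\times\alpha$. The quotient $(E\times S)/\langle\sigma\rangle$ has a crepant resolution $Y$ which is a Calabi--Yau 3-fold, with $H^3(Y)=H^3(E\times S)^\sigma$ and
$$h^{2,1}(Y)=m,\qquad h^{1,1}(Y)=90-17m-12\delta.$$
\end{prop}

\begin{proof}
\emph{Step 1: the first involution.}
The automorphism $\sigma$ preserves the 3-form of $E\times S$. The fixed locus of $\sigma^2$ consists of the $4N$ rational curves $\{p\}\times D$, where $p\in E[2]$ and $D$ is a fixed curve of $\alpha^2$. Lemma \ref{inv} gives a 3-fold $Z$ with $e(Z)=12N$, on which $\sigma$ induces an involution $\iota$.

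\emph{Step 2: the second involution.}
If $\sigma$ preserves a $\sigma^2$-orbit in $E\times S$, that orbit is a single point. So the fixed points of $\iota$ lie on the exceptional surfaces over those curves $\{p\}\times D$ which $\sigma$ preserves. Since $\alpha_E$ has two fixed points, there are $2(N-2\delta)$ such surfaces by Proposition \ref{fixed}. Each is the ruled surface $\PP(T_pE\oplus\mathcal N_{D/S})$ over $D$.

If $\alpha$ is the identity on $D$, then $\sigma$ acts on the two summands by $-i$ and $i$, so the fixed locus of $\iota$ on this surface is two disjoint sections. Otherwise $\alpha$ is an involution of $D$ with two fixed points. At these points $\sigma$ acts by $-i$ on both summands, because its determinant is 1, so the fixed locus is two fibers. In either case the surface contributes exactly two rational curves.

Lemma \ref{inv} therefore applies to $(Z,\iota)$ with $r=4(N-2\delta)$. It gives a crepant resolution $Y$ with
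\begin{equation}\label{euler}
e(Y)=6N+12(N-2\delta)=180-36m-24\delta.
\end{equation}

\emph{Step 3: the Hodge numbers.}
By the lemma, $H^1$, $H^{2,0}$ and $H^3$ of $Y$ are the $\sigma$-invariant parts of those of $E\times S$. The first two vanish, so $Y$ is Calabi--Yau. Since $H^3(E\times S)=H^1(E)\otimes H^2(S)$, Proposition \ref{H2} gives
\begin{equation}\label{H3}
H^3(Y,\C)=(\eta\otimes\eta\otimes V)\oplus(\overline\eta\otimes\overline\eta\otimes\overline V),
\end{equation}
compatibly with the rational structures and the Hodge types. Hence $b_3(Y)=2(m+1)$, so $h^{2,1}=m$ and $h^{1,1}=m+e(Y)/2=90-17m-12\delta$.
\end{proof}

\begin{rem}
The first equality in \eqref{euler} says that $e(Y)=3e(S^{\alpha^2})+6e(S^\alpha)$. This agrees with the orbifold Euler characteristic computed in \cite[Section 5.3]{Bu}.
\end{rem}

\subsection{The variation of Hodge structures}
The local normal forms of Section \ref{sub:cover} depend holomorphically on $\lambda$, so the surfaces $S_\lambda$ form a smooth projective family over $\Lambda$. The fixed locus of a fiberwise involution of a smooth family is smooth over the base. Hence Steps 1 and 2 can be carried out over $\Lambda$, and the $Y_\lambda$ form a smooth projective family. The maps leading to \eqref{H3} are defined in families, so \eqref{H3} is an identity of local systems.

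\begin{cor}\label{VHS}
Statements (2) and (3) of Theorem \ref{main} hold, and the subbundle $F^2=H^{3,0}\oplus H^{2,1}$ is flat over $\Lambda$.
\end{cor}

\begin{proof}
Define $\Phi$ by tensoring with $\eta\otimes\eta$ on $V$ and with $\overline\eta\otimes\overline\eta$ on $\overline V$. It is defined over $\Q(i)$ and commutes with conjugation, so it is rational. As $\eta$ is constant and of type $(1,0)$, statement (2) follows from \eqref{H3}. In particular $F^2=\Phi(V)$ is flat, and $V^{1,0}=\C\omega$.

By Griffiths' formula \cite[Chapter 10]{V2}, the Kodaira--Spencer map
$$T_\lambda\Lambda\to H^1(Y,T_Y)\simeq H^{2,1}(Y)\simeq V/\C\omega$$
sends $\partial_j$ to the class of $\partial_j\omega$. It is an isomorphism by Proposition \ref{curve}, so the family is universal at each point.

The form $i\int_C\xi\wedge\overline{\xi'}$ has signature $(1,m)$ on $V$, and its positive lines form the ball $\mathbb B^m$. The periods $[\omega]$, $[\eta\otimes\omega]$, $[\eta\otimes\eta\otimes\omega]$ of $C$, $S$, $Y$ define the same point of this ball. The differential of the period map is the isomorphism just found.
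\end{proof}

\section{Picard--Fuchs equations and monodromy}\label{sec:PF}

\subsection{The 1-dimensional families}
For $m=1$ we have
$$\omega=t^{-a}(t-1)^{-1/2}(t-\lambda)^{-1/2}\,dt,$$
with $a$ as in Theorem \ref{main}. Then
$$P_a\,\omega=\frac12\,d\Bigl(\frac{t(t-1)}{(t-\lambda)w}\Bigr),$$
because both sides are equal to
$$\Bigl(\frac{3\lambda(1-\lambda)}{4(t-\lambda)^2}+\frac{a+\frac12-(a+\frac32)\lambda}{2(t-\lambda)}-\frac a2\Bigr)\,\omega.$$
So $P_a$ annihilates the class of $\omega$, and hence $\Phi(\omega)$. No operator of order one does so, by Proposition \ref{curve}. This proves (4).

\subsection{The monodromy of all five families}
It remains to prove (5). We use the flatness of $F^2$, following \cite[Section 2]{R}.

\begin{prop}
In a family of Calabi--Yau 3-folds deformation equivalent to $Y_\lambda$, every unipotent monodromy operator $T$ on $H^3$ satisfies $(T-1)^3=0$.
\end{prop}

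\begin{proof}
The Kuranishi family of a Calabi--Yau 3-fold has a smooth base \cite{T} and is complete at all nearby points \cite{Ku}. By the identity theorem, flatness of $F^2$ on the Kuranishi family is therefore an open and closed condition under deformation. It holds for $Y_\lambda$ by Corollary \ref{VHS}, so $F^2$ is flat in the given family.

Thus $L=\log T$ preserves $F^2$. It is skew for the Hermitian form $\langle\xi,\xi'\rangle=i\int\xi\wedge\overline{\xi'}$. By the Hodge--Riemann relations this form has signature $(1,m)$ on $F^2$, up to sign, so $F^2$ contains no totally isotropic plane.

Suppose that some $\xi\in F^2$ satisfies $L^k\xi\neq0$ and $L^{k+1}\xi=0$ with $k\geq3$. For $j,l\in\{k-1,k\}$ we have $j+l\geq k+1$, and so
$$\langle L^j\xi,L^l\xi\rangle=\pm\langle L^{j+l}\xi,\xi\rangle=0.$$
Then $L^{k-1}\xi$ and $L^k\xi$ span a totally isotropic plane, a contradiction. Hence $L^3=0$ on $F^2$. As $L$ is real and $H^3\otimes\C=F^2\oplus\overline{F^2}$, we get $L^3=0$, that is, $(T-1)^3=0$.
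\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
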